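# Uniqueness in the energy class and the full scaling limit for Vlasov equations with electrostatic fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo proved that subsequential limits of a stochastic Vlasov–Poisson equation on $\mathbb T^3$ solve the Vlasov–Poisson–Fokker–Planck equation, for data in $L^1\cap L^3$ with finite kinetic energy. They left open uniqueness for the limit equation, and hence convergence of the sequence. We prove both, under the same hypotheses. For bounded, decaying data we also obtain a rate.

## 1. Introduction and results

Let $K=\nabla G$ be the repulsive Coulomb kernel on $\mathbb T^3$, and let $\kappa>0$, $B\in\mathbb R$. For $g$ on $\mathbb T^3\times\mathbb R^3$ write
$$\rho_g=\int g\,dv,\qquad E[g]=K*\rho_g,\qquad \mathcal K(g)=\int|v|^2g\,dx\,dv.$$
Put $\langle v\rangle=1+|v|$. Throughout, the initial datum satisfies
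$$0\le f_0\in L^1\cap L^3,\qquad \mathcal K(f_0)<\infty.\tag{1.1}$$

Flandoli and Luo [FL] study the equation whose Itô form is
$$df^N+\big[v\cdot\nabla_xf^N+(E[f^N]+Bv\times e_3)\cdot\nabla_vf^N\big]dt+\sum_i\xi^N_i(x)\cdot\nabla_vf^N\,dW^i=\kappa\Delta_vf^N\,dt.\tag{1.2}$$
The covariance $Q_N(x-y)=\sum_i\xi_i^N(x)\otimes\xi_i^N(y)$ is smooth, and $Q_N(0)=2\kappa I$. They construct nonnegative weak solutions with datum $f_0$ such that
$$\|f^N(t)\|_p\le\|f_0\|_p\quad(1\le p\le3),\qquad \sup_N\sup_{t\le T}\mathbb E\,\mathcal K(f^N(t))^m<\infty\quad(m<\infty).\tag{1.3}$$
Their main theorem assumes $Q_N\to0$ in every $L^r$, $r<\infty$. It states that every subsequential limit in law in $C([0,T];H^{-\varepsilon}_{\rm loc})$ solves
$$\partial_tf+v\cdot\nabla_xf+(E[f]+Bv\times e_3)\cdot\nabla_vf=\kappa\Delta_vf,\qquad f(0)=f_0.\tag{1.4}$$
They point out that they cannot prove uniqueness for (1.4) in this class, and so cannot claim that the sequence converges.

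**Previous results.** The bounds (1.3) give only $E\in L^3_x$. In the kinetic scaling, the critical space for a time-independent field is $L^9_x$.

- Bouchut [B] proved global existence and uniqueness of a solution with bounded field on $\mathbb R^3$, for $B=0$ and bounded data with more than six velocity moments. Other $L^p$ and Besov well-posedness theories appear in [CS, HRZ].
- The preprint [LZ] announces uniqueness under a condition on the growth of the density as $t\downarrow0$, with a corollary for finite-energy data. To my knowledge it concerns Bouchut's setting of bounded data on the whole space with $B=0$. I could not consult its full text and do not use it.
- For *bounded* finite-energy solutions, Wang [Wa] (without diffusion) and Wu [Wu] (with diffusion and magnetic forces) proved $\rho\in L^2_{t,x}$ and propagation of moments. Wu obtains $E\in L^{10/3}_tL^\infty_x$ from five moments. These are not uniqueness results for weak solutions.
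- For $\kappa=0$, finite-energy solutions on $\mathbb R^3$ are not unique, even for bounded data with all moments [HWX].

**New results.** Let $\mathcal C_T$ be the class of nonnegative, weakly continuous $f:[0,T]\to L^3$ that are bounded in $L^1\cap L^3$ and satisfy $\mathcal K(f(\cdot))\in L^m(0,T)$ for all $m<\infty$. This is the class that (1.3) gives in the limit. Solutions are understood in the sense of distributions.

**Theorem 1.** *Assume (1.1). Equation (1.4) has exactly one solution $\bar f\in\mathcal C_T$. Its kinetic energy is bounded on $[0,T]$, and for some $A<\infty$*
$$\|\rho_{\bar f}(t)\|_\infty\le Ct^{-A},\qquad \int_0^Tt^{4/5}\big(\|E[\bar f]\|_\infty+\|\nabla E[\bar f]\|_3\big)^2dt<\infty.\tag{1.5}$$
*In particular $E[\bar f]\in L^1(0,T;L^\infty)$.*

Existence is due to [FL]. Uniqueness and the estimates are new, and their proofs apply to either sign of $K$.

**Theorem 2.** *Assume (1.1) and $\|Q_N\|_1\to0$. Let $f^N$ be any nonnegative weak solutions of (1.2) with datum $f_0$ that satisfy (1.3). Then the whole sequence converges to the deterministic function $\bar f$. For all $\varepsilon>0$, $1\le m<\infty$ and $1\le q<3$,*
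$$\mathbb E\sup_{t\le T}\|f^N-\bar f\|^m_{H^{-\varepsilon}(\mathbb T^3\times\mathbb R^3)}+\mathbb E\int_0^T\|E[f^N]-E[\bar f]\|_q^m\,dt\longrightarrow0.$$

**Theorem 3.** *Suppose in addition that $f_0\le C\langle v\rangle^{-m_0}$ for some $m_0>3$, and that $\|f^N(t)\|_\infty\le\|f_0\|_\infty$. For every $\delta>0$ there is $C_\delta$ such that, for all $N$,*
$$\mathbb P\Big(\|E[f^N]-E[\bar f]\|_{L^3((0,T)\times\mathbb T^3)}>C_\delta\|Q_N\|_{5/4}^{1/2}\Big)\le\delta.$$

The construction in [FL] uses measure-preserving flows, so it yields the required bound on $f^N$ when $f_0$ is bounded. We do not claim that this rate is optimal.

**Method.** Section 3 shows that every solution in $\mathcal C_T$ has bounded density for $t>0$. Sections 4 and 5 improve the behaviour near $t=0$ to (1.5). Section 6 compares two solutions by Girsanov's formula, treating slow and fast particles separately.

We borrow several ideas: velocity integration along free characteristics [LP], a splitting into good and bad trajectories [P], maximal functions along a flow [CD], and the duality proof of kinetic Strichartz estimates [CP].

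## 2. Preliminaries

We use the standard bounds $\|K*\rho\|_{W^{1,r}}\le C_r\|\rho\|_r$ for $1<r<\infty$. They give $\|K*\rho\|_3\le C\|\rho\|_{3/2}$, and $\|K*\rho\|_\infty\le C_r\|\rho\|_r$ for $r>3$. For $g=g(v)\ge0$, Hölder's inequality and a splitting at an optimal radius give
$$\int g\,dv+\big\||v|g\big\|_{L^{3/2}_v}\le C\Big(\int|v|^2g\,dv\Big)^{1/2}\Big(\int g^3dv\Big)^{1/6}.\tag{2.1}$$
Hence $\|\rho_g\|_{3/2}\le C\mathcal K(g)^{1/2}\|g\|_3^{1/2}$. We write $\|g\|_*=\|g\|_3+\|\langle v\rangle^2g\|_1$.

**Rotating frame.** Let $O_t=e^{tJ}$, where $Jv=Bv\times e_3$. Replacing $f(t,x,v)$ by $f(t,x,O_tv)$ preserves $\rho$, $\mathcal K$ and the $L^p$ norms. It turns (1.4) into
$$\partial_tg+O_tv\cdot\nabla_xg+F(t,x)\cdot\nabla_vg=\kappa\Delta_vg,\tag{2.2}$$
with $g=f$ and $F=O_t^{-1}E[f]$.

Fix $T_0\in(0,1]$ with $|B|T_0\le1/4$. It suffices to prove uniqueness and the estimates for $T\le T_0$. The energy is then finite at every time, so we can restart on overlapping intervals. We assume $T\le T_0$ through Section 6. Then $S_{s,t}=\int_s^tO_r\,dr$ satisfies
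$$|S_{s,t}|\le|t-s|,\qquad |S_{s,t}-(t-s)I|\le|t-s|/4.\tag{2.3}$$

**Lemma 4.** *Let $F\in L^1(0,T;W^{1,3/2})$ and $0\le g(0)\in L^1\cap L^3$. Equation (2.2) has a unique weakly continuous solution bounded in $L^1\cap L^3$. If smooth fields $F^n$ converge to $F$ in $L^1_tL^{3/2}_x$, their solutions converge to it weakly in $L^3$ at every time.*

*Proof.* The approximate solutions are bounded in $L^1\cap L^3$ and weakly equicontinuous, and their limit points solve (2.2). It remains to prove uniqueness.

Let $g$ be a difference of solutions, and mollify it in $(x,v)$. The drift is divergence free and lies in $L^1_tW^{1,3/2}_{\rm loc}$, while $g\in L^\infty_tL^3$. So the commutator tends to zero in $L^1_{\rm loc}$ [DL, Lemma II.1]. It follows that $|g|$ is a subsolution. Testing with a cutoff $\chi(v/R)$ gives
$$\int|g(t)|\chi(v/R)\le C\int_0^t\big(\|F\|_3\|g1_{|v|\ge R}\|_{3/2}+R^{-2}\|g\|_1\big)ds\longrightarrow0.\qquad\square$$

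**Trajectories.** Let $F$ be smooth, and let $\beta$ be $\sqrt{2\kappa}$ times a Brownian motion. Consider $Z=(X,V)$ solving
$$dX=O_tV\,dt,\qquad dV=F(t,X)\,dt+d\beta.$$
Lifting $X$ to $\mathbb R^3$, we have in both time directions
$$X_r=X_t+S_{t,r}V_t+\int_t^rS_{r',r}\,dV_{r'}.\tag{2.4}$$

Let $\mu$ be the measure on trajectories under which $(Z_0,\beta)$ has distribution $dz\otimes\mathbb P$. For each $\beta$ the flow preserves volume. Thus $(Z_t,\beta)$ has this same distribution for every $t$. Solutions of (2.2) satisfy
$$\int g(t)\psi\,dz=\int g(s,Z_s)\psi(Z_t)\,d\mu\qquad(s\le t).$$
This and Lemma 4 give, also for nonsmooth $F$,
$$\mathcal K(g(t))\le2\mathcal K(g(s))+C\|g(s)\|_1\Big(1+\int_s^t\|F\|_\infty\Big)^2.\tag{2.5}$$

Let $\mathcal S$ be a set of trajectories. Suppose that, for each $\beta$ and each value of $X_t$, the velocities $V_t$ occurring in $\mathcal S$ have measure at most $\mathsf v(\beta)$. By Hölder's and Minkowski's inequalities,
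$$\big\|\text{density of }X_t\text{ under }g(s,Z_s)1_{\mathcal S}\,\mu\big\|_3\le\|g(s)\|_3\,\mathbb E\,\mathsf v^{2/3}.\tag{2.6}$$

## 3. Bounded density for positive times

**Proposition 5.** *Every solution $f\in\mathcal C_T$ of (1.4) satisfies $\|\rho_f(t)\|_\infty\le Ct^{-A}$ for some $A$. Also $\mathcal K(f(t))\le C_\varepsilon t^{-\varepsilon}$ for every $\varepsilon>0$.*

*Proof.* The exponent $A$ may increase from line to line. Put $w(s)=1+\mathcal K(f(s))$. For $s\le t$ define $\Pi_{s,t}g(y)=\int g(y-S_{s,t}v,v)\,dv$. Let
$$n_{s,t},\quad k_{s,t},\quad c_{s,t},\quad j_{s,t}$$
be the images under $\Pi_{s,t}$ of $f$, $|v|^2f$, $f^3$ and $|F|f$, all taken at time $s$. Then $n_{s,s}=\rho_f(s)$, $\|k_{s,t}\|_1\le w(s)$ and $\|c_{s,t}\|_1\le C$. Let $p_\ell$ be the periodized Gaussian with covariance $\ell^2I$.

*Step 1: Duhamel's formula.* Fix $0<s\le t$ and $\ell\le1$. For $s/2\le r\le s$, let $\tilde p_r$ be the periodized Gaussian with covariance
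$$\ell^2I+2\kappa\int_r^sS_{r',t}S_{r',t}^{\mathsf T}\,dr'.$$
Write $\sigma=t-r$ and $\delta=s-r$. By (2.3), the eigenvalues of this matrix are comparable to $\ell^2+\sigma^2\delta$.

The function $\tilde p_r(x+S_{r,t}v-y)$ solves the backward equation with zero field. It is an admissible test function after a velocity cutoff, because $(1+|F|)f\in L^1$. With $L=C_0(\ell+\sigma\sqrt\delta)$ and $C_0\ge1$ large enough, we obtain
$$p_\ell*n_{s,t}\le Cs^{-9/2}+C\int_{s/2}^s\sigma L^{-1}\,p_L*j_{r,t}\,dr.\tag{3.1}$$

*Step 2: the flux.* Drop the indices $(r,t)$, and put $\nu=3/q\in[0,1]$. By (2.3), for periodic $\psi\ge0$,
$$\int_{|v|\le R}\psi(y-Sv)\,dv\le C(\sigma^{-1}+R)^3\|\psi\|_1.\tag{3.2}$$
We claim that, for $\nu<1$,
$$j\le C\|F\|_q\big(\sigma^{-\nu}n^{1-\nu/2}+n^{1-\nu}k^{\nu/2}\big)c^{\nu/6}.\tag{3.3}$$
This is clear for $\nu=0$. Otherwise use Hölder's inequality in $v$, (3.2), and interpolation of $L^{q'}_v$ between $L^1_v$ and $L^3_v$. The ball $|v|\le1/\sigma$ gives the first term. A dyadic shell $|v|\sim R\ge1/\sigma$ contributes at most
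$$CR^\nu\|F\|_q\min(n,R^{-2}k)^{1-\nu/2}c^{\nu/6}.$$
These bounds decay geometrically on both sides of $R=(k/n)^{1/2}$. Their sum gives the second term.

For $\nu=1$ the ball is treated in the same way. Put $\Lambda=2/\ell$, and let $j'$ be the part of $j$ where $|F|<|v|^2/\Lambda$ or $|F|>\Lambda|v|^2$. In the latter region $\int f\,dv\le C\Lambda^{-1}|F|\|f\|_{L^3_v}$. Therefore
$$\|j'\|_1\le C\Lambda^{-1}\big(\mathcal K(f)+\|F\|_3^2\|f\|_3\big)\le C\ell w,\qquad \|p_L*j'\|_3\le CL^{-1}w.$$

On the remaining region with $|v|>1/\sigma$, each value of $|F|$ occurs in $O(\log\Lambda)$ shells. By (3.2), the integral of $|F|^3|v|^{-3}$ in $v$ over this region is at most $C\|F\|_3^3\log\Lambda$. Hölder's inequality and (2.1) now give (3.3) for $j-j'$, with $\nu=1$ and an extra factor $(\log\Lambda)^{1/3}$.

*Step 3: iteration.* Consider the statement
$$\|F(s)\|_q+\sup_{t\ge s,\ \ell\le1}\ell\,\|p_\ell*n_{s,t}\|_q\le Cs^{-A}w(s).\tag{$\mathrm H_\nu$}$$
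It extends to any bounded range of $\ell$. By (2.1), it holds for $\nu=1$.

Assume $(\mathrm H_\nu)$. By Hölder's inequality, (3.3) remains true when $j,n,k,c$ are all convolved with $p_L$. Moreover,
$$\|(p_L*c)^{1/3}\|_q\le CL^{\nu-1},\qquad \|(p_L*(k+c))^{2/3}\|_q\le CwL^{\nu-2}.$$
Thus, apart from the logarithm when $\nu=1$,
$$\|p_L*j_{r,t}\|_q\le Cs^{-A}w(r)^2L^{-1}\big(\sigma^{-\nu}L^{\nu^2/2}+L^{\nu^2-\nu}\big).$$
Use successively $L\ge\ell$, $L\ge\sigma\sqrt\delta$ and $\sigma\ge\delta$ to get
$$\begin{aligned}\sigma L^{-2}\big(\sigma^{-\nu}L^{\nu^2/2}+L^{\nu^2-\nu}\big)&\le\ell^{-23/24}\delta^{-9/16}\big(\delta^{-\nu+3\nu^2/4}+\delta^{-3(\nu-\nu^2)/2}\big)\\&\le2\ell^{-23/24}\delta^{-15/16}.\end{aligned}$$
Since $w$ belongs to every $L^m$, (3.1) yields
$$\|p_\ell*n_{s,t}\|_q\le Cs^{-A}\ell^{-1+1/30}.$$

If $3/\tilde q=\nu-1/40\ge0$, Young's inequality gives $\|p_\ell*n_{s,t}\|_{\tilde q}\le Cs^{-A}\ell^{-1+1/120}$. As $|K|\le C\int_0^1p_\ell\,d\ell$, this proves $(\mathrm H_{\nu-1/40})$, even without the factor $w$. Forty steps bring us to $q=\infty$.

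Now $j_{r,t}\le Cr^{-A}n_{r,t}$. Suppose $\|p_\ell*n_{s,t}\|_\infty\le Cs^{-A}\ell^{-b}$ with $b\ge1/4$. Since $\sigma L^{-1-b}\le\ell^{-b+1/4}\delta^{-7/8}$, (3.1) improves $b$ to $b-1/4$. Four steps from $b=1$ prove the density bound.

Finally, take $A\ge1$. Some $s\in[t-t^A/2,t]$ satisfies $w(s)\le C_mt^{-A/m}$. Since $\int_s^t\|F\|_\infty\le C$, (2.5) gives the energy bound. $\square$

## 4. Good trajectories

Let $F$ be smooth and let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a suitable constant, $h=C\mathcal M|\nabla F|$ satisfies the standard inequalities
$$|F(r,x)-F(r,x')|\le\big(h(r,x)+h(r,x')\big)|x-x'|,\qquad \|h(r)\|_3\le C\|\nabla F(r)\|_3.$$
For $s\neq t$, in either order, define the set of trajectories
$$\mathcal G_{t\to s}=\Big\{\Big|\int_t^s|r-t|\,h(r,X_r)\,dr\Big|\le\frac1{10}\Big\}.$$

**Lemma 6.** *Let $\tau=|t-s|$ and let $\psi\ge0$ be periodic. In (i) and (ii), fix $\beta$ and $X_t$, and parametrize trajectories by $v=V_t$.*

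(i) $\displaystyle\int_{|v|\le R}1_{\mathcal G_{t\to s}}\psi(X_s)\,dv\le C(\tau^{-1}+R)^3\|\psi\|_1.$

(ii) $\displaystyle\big|\{|v|\le R\}\setminus\mathcal G_{t\to s}\big|^{1/3}\le C(1+R\tau)\Big|\int_t^s\|\nabla F\|_3\,dr\Big|.$

(iii) *If $s<t$, then $\mathbb E\big[1_{\mathcal G_{t\to s}}\psi(X_t)\mid Z_s=z\big]\le C\tau^{-9/2}\|\psi\|_1$ for every $z$.*

*The constants do not depend on $F$.*

*Proof.* (i) Take two good trajectories whose velocities at time $t$ differ by $u$. Let $U(r)$ be the difference of their lifted positions. Put $m=\sup|U(r)|/|r-t|$, over $r$ between $s$ and $t$. By (2.4),
$$|U(r)-S_{t,r}u|\le|r-t|\,m/5.$$
Hence $m\le5|u|/4$ and $\tau|u|/2\le|U(s)|\le5\tau|u|/4$. On the good velocities, $v\mapsto X_s\in\mathbb R^3$ is therefore injective, with a $2/\tau$-Lipschitz inverse. Its image meets at most $C(1+R\tau)^3$ unit cubes. This proves (i).

(ii) Outside $\mathcal G_{t\to s}$ we have
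$$\Big|\int_t^s|r-t|\,h(r,X_r)1_{\mathcal G_{t\to r}}\,dr\Big|=\frac1{10}.$$
Take the norm in $L^3(|v|\le R)$. Then apply Minkowski's inequality and (i) with $\psi=h(r)^3$.

(iii) Write $\beta_r-\beta_s$ as a Brownian bridge plus $(r-s)\zeta/\tau$, where $\zeta\sim N(0,2\kappa\tau I)$ is independent of the bridge. Fix $z$ and the bridge. For two good trajectories whose values of $\zeta$ differ by $u$,
$$\Big|U(r)-\frac1\tau\int_s^rS_{r',r}u\,dr'\Big|\le\frac15\sup_{[s,t]}|U|.$$
By (2.3), this gives $\tau|u|/4\le|U(t)|\le5\tau|u|/8$.

Partition $\zeta$-space into cubes of side $\sqrt\tau$. On each cube, $\int1_{\mathcal G_{t\to s}}\psi(X_t)\,d\zeta\le C\tau^{-3}\|\psi\|_1$. The suprema of the Gaussian density over the cubes sum to at most $C\tau^{-3/2}$. $\square$

## 5. A space–time estimate

Put $a(t)=\|F(t)\|_\infty+\|\nabla F(t)\|_3$. For a nonnegative solution $g$ of (2.2) and $R\in\{1,2,4,\dots\}$, let
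$$\rho_R=\int_{R\le\langle v\rangle<2R}g\,dv.$$

**Proposition 7.** *Let $0<\sigma\le t/4$ and $\mathcal A=\|a\|_{L^2(t/4,t)}<\infty$. Suppose $\|g\|_*\le1$ on $[t/4,t]$. For every $\varepsilon>0$,*
$$\|\rho_R\|_{L^2(t/2,t;L^3)}\le C_\varepsilon\Big(\frac R\sigma\Big)^{\varepsilon}\begin{cases}(t/\sigma)^{1/2}\min\{R^{1/2},(R\sigma)^{-3/2}\}+\sigma^{3/2}\mathcal A^2,&R\sigma\le1,\\[2pt] \big((t/\sigma)^{1/2}+\sigma^{3/2}\mathcal A^2\big)(R\sigma)^{-1/10},&R\sigma>1.\end{cases}$$

*Proof.* Let $I=[s_0,s_0+2\sigma]\subset[t/4,t]$, let $I^+$ be its second half, and put $b=\int_Ia$. We first prove
$$\begin{aligned}\|\rho_R\|_{L^2(I^+;L^3)}\le{}&C_\varepsilon(R/\sigma)^\varepsilon(1+R\sigma)^{1/2}\min\{R^{1/2},(R\sigma)^{-3/2}\}\\&+C\sigma^{1/2}\big((1+R\sigma)^2b^2+R^{-1}\big).\end{aligned}\tag{5.1}$$
Only $\|g(s_0)\|_*\le1$ will be used, so by Lemma 4 we may assume that $F$ is smooth. Since $\|\rho_R\|_3\le CR^2$, we may also assume $b\le R/4$.

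For $s\in I^+$, consider the trajectories with $R\le\langle V_s\rangle<2R$. Those with $\operatorname{osc}_I\beta>R/4$ contribute at most $CR^2e^{-R^2/C}$ to $\|\rho_R(s)\|_3$, by (2.6). Those outside $\mathcal G_{s\to s_0}$ contribute at most $C(1+R\sigma)^2b^2$, by (2.6) and Lemma 6(ii). This accounts for the second line of (5.1).

Let $\mathcal S_s$ be the set of remaining trajectories. On it $\langle V_{s_0}\rangle\ge R/2$. Its contribution is therefore the density $n(s)$ of $X_s$ under $H1_{\mathcal S_s}\mu$, where
$$H=g(s_0,Z_{s_0})1_{\langle V_{s_0}\rangle\ge R/2}.$$
Interpolation and Lemma 6(iii) give
$$\int H^q\,d\mu\le CR^{q-3}\quad(1\le q\le3),\qquad \|n(s)\|_\infty\le\Lambda:=C\sigma^{-9/2}R^{-2}.\tag{5.2}$$

Fix $2<r<3$ and put $p=r'$. For $\Phi(s,x)\ge0$, let $\Phi_s=\Phi(s,X_s)1_{\mathcal S_s}$. Lemma 6(i), applied from the later of $s$ and $s'$, gives
$$\int\Phi_s^p\Phi_{s'}^p\,d\mu\le C(|s-s'|^{-1}+R)^3\|\Phi(s)\|_p^p\|\Phi(s')\|_p^p.$$
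For both $(W,\Lambda_W)=(1,CR^3)$ and $(W,\Lambda_W)=(H,\Lambda)$, we also have $\int W\Phi_s^p\,d\mu\le\Lambda_W\|\Phi(s)\|_p^p$. Apply Hölder's inequality to
$$W^{2/r}\Phi_s\Phi_{s'}=(W\Phi_s^p)^{1/r}(W\Phi_{s'}^p)^{1/r}(\Phi_s^p\Phi_{s'}^p)^{1-2/r}.$$
The resulting time kernel is $(|s-s'|^{-1}+R)^{3-6/r}$. Its integral over $I^+$ is at most $C_r(1+R\sigma)$, because $3-6/r<1$. Thus
$$\int W^{2/r}\Big(\int_{I^+}\Phi_s\,ds\Big)^2d\mu\le C_r\Lambda_W^{2/r}(1+R\sigma)\|\Phi\|_{L^2L^p}^2.$$
By Cauchy–Schwarz and duality,
$$\|n\|_{L^2L^r}\le C_r(1+R\sigma)^{1/2}\Lambda_W^{1/r}\Big(\int_{H>0}H^2W^{-2/r}d\mu\Big)^{1/2}.$$

By (5.2), the last two factors are bounded by a monomial in $R$ and $\sigma$. As $r\uparrow3$, its exponents tend to those of $R^{1/2}$ when $W=1$, and to those of $(R\sigma)^{-3/2}$ when $W=H$. Since $\|n\|_{L^2L^3}\le\Lambda^{1-r/3}\|n\|_{L^2L^r}^{r/3}$, taking $r$ close to $3$ proves (5.1).

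Cover $[t/2,t]$ by at most $t/\sigma$ intervals $I^+$, with bounded overlap of the corresponding intervals $I$. Then $\sum_Ib^2\le C\sigma\mathcal A^2$. Square-summing (5.1) proves the case $R\sigma\le1$.

If $u=R\sigma>1$, use instead intervals $I^+$ of length $\sigma'=\sigma u^{-3/5}$. The two main terms become
$$(t/\sigma')^{1/2}(R\sigma')^{-1}=(t/\sigma)^{1/2}u^{-1/10},\qquad (\sigma')^{3/2}(R\sigma')^2\mathcal A^2=\sigma^{3/2}\mathcal A^2u^{-1/10}.$$
Also $R/\sigma'\le(R/\sigma)^2$ and $R^{-1}\le u^{-1/10}$. This proves the second case. $\square$

**Proof of the estimates in Theorem 1.** Let $f\in\mathcal C_T$ be any solution. Sum Proposition 7 over $R$. Since $\min\{R^{1/2},(R\sigma)^{-3/2}\}\le\sigma^{-3/8}$ and $\|f(t)\|_*\le C_\varepsilon t^{-\varepsilon}$,
$$\|\rho_f\|_{L^2(t/2,t;L^3)}\le C_\varepsilon\sigma^{-\varepsilon}\big(t^{1/2}\sigma^{-7/8}+\sigma^{3/2}\mathcal A^2\big).\tag{5.3}$$

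Let $\alpha$ be the infimum of the $\alpha'\ge0$ for which the left side is $O(t^{-\alpha'})$. It is finite by Proposition 5. For $r>3$,
$$a\le C_r\|\rho_f\|_3^{3/r}\|\rho_f\|_\infty^{1-3/r}.$$
Taking $r$ close to $3$ gives $\mathcal A\le C_\varepsilon t^{-\alpha-\varepsilon}$.

If $\alpha\ge1$, take $\sigma=t^\alpha/4$ in (5.3). This gives $\alpha\le\max\{7\alpha/8-1/2,\alpha/2\}$, which is impossible. So $\alpha<1$. Taking $\sigma=t/4$ gives $\alpha\le\max\{3/8,2\alpha-3/2\}$, and hence $\alpha\le3/8$. Summing over dyadic time intervals, we obtain
$$\|F\|_{\mathcal Y}^2:=\int_0^Tt^{4/5}a(t)^2\,dt<\infty.$$
This proves (1.5). For any field with finite $\mathcal Y$-norm and any interval $I$,
$$\int_Ia\le C|I|^{1/10}\|F\|_{\mathcal Y},\qquad \|a\|_{L^2(t/4,t)}\le Ct^{-2/5}\|F\|_{\mathcal Y}.\tag{5.4}$$
The energy is therefore bounded, by (2.5). $\square$

## 6. Uniqueness

Let $F_0,F_1$ have finite $\mathcal Y$-norm. Put
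$$D=F_1-F_0,\quad e(t)=\|D(t)\|_3,\quad Y(t)=\|e\|_{L^4(0,t)},\quad \bar Y(\theta)=\sup_{0<t\le\theta}\frac{Y(t)}t\in[0,\infty].$$
Fix $\eta=1/100$ and $\gamma=\eta/20$. For $0<\theta\le T$, set $R_\theta=\theta^{-1-\eta}$.

**Proposition 8.** *Let $g^0,g^1$ solve (2.2) with fields $F_0,F_1$ and the same datum $g_{\rm in}\ge0$, where $\|g_{\rm in}\|_*<\infty$. Let $\Delta=\|E[g^1]-E[g^0]\|_{L^4(\theta/2,\theta;L^3)}$.*

(a) *If $g_{\rm in}$ vanishes for $|v|\le R_\theta$, then $\Delta\le C\theta^{1+\gamma}\min\{1,\bar Y(\theta)\}$.*

(b) *If $g_{\rm in}$ vanishes for $|v|>R_\theta$, then $\Delta\le C\theta^\gamma Y(\theta)$.*

*The constants depend only on $\kappa$ and on upper bounds for $\|F_i\|_{\mathcal Y}$ and $\|g_{\rm in}\|_*$.*

*Proof.* We may assume that the fields are smooth. Indeed, mollify $F_i1_{t>1/n}$ with a kernel whose time support lies in $[0,1/n]$. This does not increase $Y$, and at most doubles the $\mathcal Y$-norms. Lemma 4, (2.5) and Fatou's lemma allow passage to the limit.

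For $0\le\lambda\le1$, let $g^\lambda$ be the solution with field $F_0+\lambda D$. By (2.5) and (5.4), $\|g^\lambda(t)\|_*\le C$. Girsanov's formula gives, for smooth $\phi$,
$$\frac d{d\lambda}\int\phi\,\rho_{g^\lambda}(t)\,dx=\frac1{2\kappa}\int g_{\rm in}(Z_0)\phi(X_t)\Big(\int_0^tD(s,X_s)\cdot d\beta_s\Big)d\mu,\tag{6.1}$$
where the trajectories are those of $F_0+\lambda D$. By duality, it suffices to estimate this for $\phi$ satisfying
$$\|\phi\|_3+\|\nabla\phi\|_{3/2}\le1.$$
All bounds below are uniform in $\lambda$ and in such $\phi$.

**Proof of (a).** Put $\omega(t)=\|\rho_{g^\lambda}(t)\|_3$. We claim that
$$\|\omega\|_{L^2(s/2,s)}\le C\theta^\gamma(\theta/s)^{7/4}\qquad(0<s\le\theta).\tag{6.2}$$
Apply Proposition 7 with $\sigma=s/4$, noting that $\sigma^{3/2}\mathcal A^2\le C$ by (5.4). The shells $R\ge R_\theta/4$ contribute at most
$$C_\varepsilon(R_\theta/s)^\varepsilon\big((R_\theta s)^{-3/2}+(R_\theta s)^{-1/10}\big).$$
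Since $(R_\theta s)^{-1}=\theta^\eta(\theta/s)$, this has the required bound for small $\varepsilon$. Reaching any other shell requires $\operatorname{osc}\beta\ge R_\theta/2-C$. By (2.6), those shells contribute at most $CR_\theta^2e^{-R_\theta^2/C}\le C\theta$. This proves (6.2).

The mass of $g^\lambda$ is at most $CR_\theta^{-2}$. Thus
$$\|E[g^\lambda]\|_3\le C\|\rho_{g^\lambda}\|_{3/2}\le CR_\theta^{-1}\omega^{1/2},$$
and (6.2) gives $\Delta\le C\theta^{1+\gamma}$.

Next, Cauchy–Schwarz and the Itô isometry bound (6.1) by $C\omega(t)^{1/2}\big(\int_0^\theta e^2\omega\big)^{1/2}$. With $\theta_i=2^{-i}\theta$,
$$\int_0^\theta e^2\omega\le\sum_{i\ge0}Y(\theta_i)^2\|\omega\|_{L^2(\theta_i/2,\theta_i)}\le C\theta^{2+\gamma}\bar Y(\theta)^2.$$
Taking the $L^4(\theta/2,\theta)$ norm and using (6.2) again gives $\Delta\le C\theta^{1+\gamma}\bar Y(\theta)$.

**Proof of (b).** Fix $t\le\theta$. Split the stochastic integral in (6.1) into pieces
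$$M=\int_ID(s,X_s)\cdot d\beta_s,\qquad I=[t-\tau,t-\tau/2]\cap[0,t],\qquad \tau\in\{\theta,\theta/2,\dots\}.$$
Fix a nonempty $I$ and let $s_0=\min I$. Put
$$\mathcal N=\Big(\int_Ie^2\Big)^{1/2},\qquad \mathcal J=\int g_{\rm in}(Z_0)\phi(X_t)M\,d\mu.$$
We will prove
$$|\mathcal J|\le C\theta^{-2\eta}\tau^{1/20}\,\tau^{-1/2}\mathcal N.\tag{6.3}$$
As a function of $t$, $\tau^{-1/2}\mathcal N$ has $L^4(0,\theta)$ norm at most $Y(\theta)$. Summing (6.3) over $\tau$ therefore gives $\Delta\le C\theta^{3/100}Y(\theta)$, which implies (b).

*Step 1: cancellation.* Let $\Gamma$ be one plus the $1/10$-Hölder seminorm of $\beta$ on $[0,T]$. It has moments of all orders. Set
$$d=\tau^{11/10},\qquad X^*=X_{s_0}+S_{s_0,t}V_{s_0}.$$
By (5.4), $|V_s-V_{s'}|\le C\Gamma|s-s'|^{1/10}$. Hence $|X_t-X^*|\le C\Gamma d$.

Let $\phi_d(x)$ be the average of $\phi$ over the ball of radius $d$ about $x$. The ball about $X^*$ lies in a ball of radius $C\Gamma d$ about $X_t$. The pointwise Poincaré inequality therefore gives
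$$|\phi(X_t)-\phi_d(X^*)|\le C\Gamma^4\Psi(X_t),\qquad \Psi=\min\{d\,\mathcal M|\nabla\phi|,\ \mathcal M|\phi|\}.$$
Here $\|\Psi\|_{3/2}\le Cd$ and $\|\Psi\|_3\le C$. Since $X^*$ is known at time $s_0$, subtracting $\phi_d(X^*)$ from $\phi(X_t)$ does not change $\mathcal J$. Thus
$$|\mathcal J|\le C\sum_{i\ge0}\int H_i\Psi(X_t)|M|\,d\mu,\qquad H_i=g_{\rm in}(Z_0)\Gamma^41_{2^i\le\Gamma<2^{i+1}}.$$

Fix $i$ and write $H=H_i$. Where $H\ne0$, we have $|V_s|\le R:=C2^iR_\theta$ for all $s$. By (2.1) and the moments of $\Gamma$,
$$\|H\|_{L^3(\mu)}+\big\||V_t|H\big\|_{L^{3/2}(\mu)}\le C8^{-i},\qquad P:=1+R\tau\le C2^i\theta^{-\eta}.\tag{6.4}$$

*Step 2: time reversal.* Parametrize trajectories by $Z_t=(x,v)$ and $\beta$. Write $\|\cdot\|_{p,x}$ for the $L^p$ norm in $(v,\beta)$ over $|v|\le R$, with $x$ fixed.

The integrand $D(s,X_s)$ is $C^1$ in $s$. So $M$ is a pathwise Riemann–Stieltjes integral, and it also equals the backward Itô integral. Given $Z_t$, both $Z_s$ and $\mathcal G_{t\to s}$ are determined by the increments of $\beta$ on $[s,t]$.

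We may therefore define backward Itô integrals $M'$ and $M''$ by multiplying the integrand of $M$ by
$$1_{|V_s|\le R}1_{\mathcal G_{t\to s}}\qquad\text{and}\qquad1_{|V_s|\le R}1_{\mathcal G_{t\to s}^c},$$
respectively. Where $H\ne0$, we have $M=M'+M''$. Moreover, $M''=0$ on $\mathcal G_{t\to s_0}$.

The Burkholder–Davis–Gundy and Minkowski inequalities, with Lemma 6(i), give
$$\|M'\|_{3,x}\le C\Big(\int_I\|D(s,X_s)1_{\mathcal G_{t\to s}}\|_{3,x}^2\,ds\Big)^{1/2}\le CP\tau^{-1}\mathcal N.$$
The same inequalities give $\|M''\|_{3,x}^2\le C\int_I(u_s^2+\tilde u_s^2)(x)\,ds$, where we now split by goodness in the *forward* direction:
$$u_s(x)=\|D(s,X_s)1_{|V_s|\le R}1_{\mathcal G_{s\to t}}\|_{3,x},\qquad \tilde u_s(x)=\|D(s,X_s)1_{|V_s|\le R}1_{\mathcal G_{s\to t}^c}\|_{3,x}.$$

To estimate these, parametrize $\mu$ by $(Z_s,\beta)$. Lemma 6(i) gives
$$\int\psi u_s^3\,dx\le C(P/\tau)^3e(s)^3\|\psi\|_1\qquad(\psi\ge0).$$
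Hence $\|u_s\|_\infty\le CP\tau^{-1}e(s)$. Lemma 6(ii) and (5.4) give $\|\tilde u_s\|_3\le CPe(s)$. Consequently
$$\|M''\|_{3,x}\le CP\tau^{-1}\mathcal N+\tilde u(x),\qquad \|\tilde u\|_3\le CP\mathcal N.$$

*Step 3: conclusion.* Lemma 6(ii), now applied from time $t$, gives
$$\|H1_{\mathcal G^c_{t\to s_0}}\|_{3/2,x}\le CP\|H\|_{3,x}.$$
Combining these estimates,
$$\int H\Psi(X_t)|M|\,d\mu\le CP\tau^{-1}\mathcal N\int\Psi\|H\|_{3/2,x}\,dx+CP\int\Psi\,\tilde u\,\|H\|_{3,x}\,dx.$$
The last term is at most $C8^{-i}P^2\mathcal N$. For the first, split at $|v|=d^{-1/2}$:
$$\int\Psi\|H\|_{3/2,x}\,dx\le Cd^{-1/2}\|\Psi\|_{3/2}\|H\|_{L^3(\mu)}+d^{1/2}\|\Psi\|_3\big\||V_t|H\big\|_{L^{3/2}(\mu)}\le C8^{-i}d^{1/2}.$$
Since $\tau^{-1}d^{1/2}=\tau^{-9/20}\ge1$, summing over $i$ with (6.4) proves (6.3). $\square$

**Proof of uniqueness in Theorem 1.** Let $f^0,f^1\in\mathcal C_T$ be solutions with the same datum. By Section 5, their fields $F_0,F_1$ have finite $\mathcal Y$-norm and are bounded in $L^3_x$. In particular $Y$ is finite and $Y(0+)=0$.

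Split $f_0$ at $|v|=R_\theta$. By Lemma 4, each $f^i$ is the sum of the two corresponding solutions of (2.2) with field $F_i$. Proposition 8 gives
$$Y(\theta)\le Y(\theta/2)+C\theta^\gamma Y(\theta)+C\theta^{1+\gamma}\min\{1,\bar Y(\theta)\}.$$
Sum this over $\theta,\theta/2,\dots$, using that $Y$ and $\bar Y$ are nondecreasing. This removes the term $Y(\theta/2)$ at the cost of a larger constant.

For small $\theta$, absorb $C\theta^\gamma Y(\theta)$ into the left side. Dividing by $\theta$ and taking suprema gives
$$\bar Y(\theta)\le C\theta^\gamma\min\{1,\bar Y(\theta)\}.$$
Thus $\bar Y(\theta)$ is finite, and it vanishes for small $\theta$. By Lemma 4, $f^0=f^1$ on $[0,\theta]$. The solutions are weakly continuous and have bounded energy, so we can restart at the last time up to which they agree. Hence they agree on $[0,T]$. $\square$

## 7. Proof of Theorem 2

We return to the original frame and to arbitrary $T$. Give
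$$\mathcal B=\{g\ge0:\ \|g\|_1\le\|f_0\|_1,\ \|g\|_3\le\|f_0\|_3\}$$
the weak $L^3$ topology. It is compact, and countably many test functions metrize it. For $\varphi\in C_c^\infty$,
$$\langle f^N(t),\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^tb_\varphi(f^N(s))\,ds+M^N_t,$$
where
$$b_\varphi(g)=\big\langle g,\ v\cdot\nabla_x\varphi+(E[g]+Bv\times e_3)\cdot\nabla_v\varphi+\kappa\Delta_v\varphi\big\rangle.$$
On $\mathcal B$ we have $|b_\varphi(g)|\le C_\varphi(1+\mathcal K(g))$. By Young's inequality,
$$\frac d{dt}[M^N]_t\le\|Q_N\|_1\Big\|\int f^N\nabla_v\varphi\,dv\Big\|_2^2\le C_\varphi\|Q_N\|_1.$$
So the martingales tend to zero uniformly in probability. By (1.3), the laws of $f^N$ are tight in $C([0,T];\mathcal B)$.

Take any subsequence. By Prokhorov's and Skorokhod's theorems, a further subsequence can be realized so that it converges almost surely to some $f$. Fatou's lemma gives $\mathbb E\int_0^T\mathcal K(f)^m\,dt<\infty$ for all $m$. Thus $f\in\mathcal C_T$ almost surely.

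Let $\chi_R=\chi(v/R)$ be a radial cutoff. The map $g\mapsto E[\chi_Rg]$ is continuous from $\mathcal B$ to $L^3$, because convolution with $K$ is compact. For $3/2<q<3$, Sobolev's inequality and interpolation of the density between $L^1$ and $L^{3/2}$ give
$$\|E[(1-\chi_R)g]\|_q\le CR^{-\epsilon_q}(1+\mathcal K(g))$$
for some $\epsilon_q>0$. Hence $E[f^N]\to E[f]$ in $L^m(\Omega\times(0,T);L^q)$.

We can therefore pass to the limit in $b_\varphi$, and $f$ solves (1.4) almost surely. By uniqueness, $f=\bar f$. This proves convergence of the whole sequence in probability in $C([0,T];\mathcal B)$, and the stated convergence of the fields.

Finally, $g\mapsto\chi_Rg$ is continuous from $\mathcal B$ to $H^{-\varepsilon}$. Testing (1.4) with $\chi_R$ shows that $\bar f$ conserves mass. Thus, uniformly in $t$ and in probability,
$$\|(1-\chi_R)f^N\|_1\le\|f_0\|_1-\langle f^N,\chi_R\rangle\longrightarrow\langle\bar f,1-\chi_R\rangle\le CR^{-2}.$$
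Interpolation with $L^3$ makes the tails small in $L^2$. So $\sup_t\|f^N-\bar f\|_{H^{-\varepsilon}}\to0$ in probability. This quantity is bounded by a constant, so all its moments tend to zero. $\square$

## 8. Proof of Theorem 3

We use the rotating frame, and constants may depend on $T$. Let $\bar F$ be the field of $\bar f$. By Theorem 1, $\bar F\in L^1_tL^\infty_x$. For mollifications of this field, $|V_t-V_0|\le C+|\beta_t|$. Lemma 4 then gives $\bar f\le C\langle v\rangle^{-m_0}$, so $\bar F$ is bounded.

*Step 1: a dual estimate.* Fix $t$ and $y\in\mathbb T^3$, and let $F'$ be a mollification of $\bar F$. Let $u^y$ solve the backward Kolmogorov equation with field $F'$ and terminal value $(p_\ell*K)(y-x)$ at time $t$. Put $\sigma=t-s$ and $\varpi_\sigma(x)=(|x|+\sigma^{3/2})^{-3}$ on $\mathbb T^3$. We claim that, uniformly in both mollifications,
$$|\nabla_vu^y(s,x,v)|\le C\Theta_s(x,v),\qquad \Theta_s=\sigma\varpi_\sigma(x+S_{s,t}v-y).\tag{8.1}$$

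For zero field this is the usual bound on $\nabla K$ convolved with a Gaussian of width comparable to $\ell+\sigma^{3/2}$. The zero-field Gaussian propagator $\mathcal P^\kappa$ also satisfies
$$|\nabla_v\mathcal P^\kappa_{s,r}\psi|\le C(r-s)^{-1/2}\mathcal P^{2\kappa}_{s,r}|\psi|.$$
To see this, differentiate the Gaussian transition density and use that a velocity shift $v'$ at time $s$ can be cancelled by time $r$ with Cameron–Martin norm at most $C|v'|(r-s)^{-1/2}$. One such velocity perturbation is $O_{r'}^{-1}O_sv'\,\vartheta(\frac{r'-s}{r-s})$, where $\vartheta$ is smooth, $\vartheta(0)=1$ and $\vartheta(1)=\int_0^1\vartheta=0$.

Convolving $\varpi_{t-r}$ with the corresponding Gaussian gives
$$\mathcal P^{2\kappa}_{s,r}\Theta_r\le C\frac{t-r}\sigma\Big(1+\log\frac\sigma{t-r}\Big)\Theta_s\le C\Theta_s.$$
Since $F'$ is uniformly bounded, iterating Duhamel's formula proves (8.1).

Let $D=O_s^{-1}(E[f^N]-E[\bar f])$, $e=\|D\|_3$ and $w=1+\mathcal K(f^N)$. Test both equations with $u^y$, removing a velocity cutoff as before. This gives
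$$p_\ell*(E[f^N]-E[\bar f])(t,y)=\int_0^t\langle f^N,D\cdot\nabla_vu^y\rangle\,ds+\mathcal Z(y)+\mathcal R(y).$$
Here $\mathcal Z$ is the stochastic integral, and $\mathcal R=\int_0^t\langle f^N-\bar f,(\bar F-F')\cdot\nabla_vu^y\rangle\,ds$.

Define $n,k,c$ from $f^N$ as in Section 3. The next two steps treat $\sigma\le T_0$. For $\sigma>T_0$ their conclusions follow directly from $\varpi_\sigma\le C$ and $\|\rho_{f^N}\|_{5/3}\le Cw$. Write $\lambda=\log(2/\sigma)$. Then $\|\varpi_\sigma\|_1\le C\lambda$, and $\|\varpi_\sigma\|_p\le C\sigma^{-9/(2p')}$ for $p>1$.

*Step 2: the drift.* Use (3.2) on the ball $|v|\le R$ and on the dyadic shells outside it. Since $f^N$ is bounded, for $1\le R\le1/\sigma$ we get
$$\Pi_{s,t}(|D|f^N)\le C\sigma^{-1}e\,\big(Rc^{1/3}+R^{-4/3}k^{2/3}\big).$$
Choose $R=\sigma^{-9/14}$. By (8.1) and Young's inequality,
$$\|\langle f^N,D\cdot\nabla_vu^y\rangle\|_{L^3_y}\le Cwe\big(\lambda R+\sigma^{-3/2}R^{-4/3}\big)\le Cwe\,\sigma^{-2/3}.$$
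The same estimate shows that $\|\mathcal R\|_3\to0$ as $F'\to\bar F$.

*Step 3: the noise.* Put
$$a^y(x)=\int f^N\varpi_\sigma(x+S_{s,t}v-y)\,dv,$$
and define $b^y$ in the same way with $|v|^2f^N$. By (3.2), $a^y\le C\lambda(\sigma^{-1}+R)^3+R^{-2}b^y$ for every $R$. Hence $a^y\le C\lambda(\sigma^{-3}+(b^y)^{3/5})$, and so
$$(a^y)^{5/3}\le C\lambda^{5/3}(\sigma^{-2}a^y+b^y).$$
Integrate in $x$. Since $\|n\|_{5/3}+\|k\|_1\le Cw$,
$$\sigma\|a^y\|_{L^3_yL^{5/3}_x}\le C\lambda\sigma\|\varpi_\sigma*(\sigma^{-2}n+k)\|_{9/5}^{3/5}\le Cw\lambda\sigma^{-8/25}\le Cw\sigma^{-1/3}.$$
By Young's inequality, the quadratic variation of $\mathcal Z(y)$ is at most $C\|Q_N\|_{5/4}\int_0^t\sigma^2\|a^y\|_{5/3}^2\,ds$. The Burkholder–Davis–Gundy and Minkowski inequalities, with (1.3), give
$$\mathbb E\|\mathcal Z\|_3^3\le C\|Q_N\|_{5/4}^{3/2}.$$

*Step 4: conclusion.* Remove the mollifications by Fatou's lemma. We obtain
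$$e(t)\le C\int_0^t(t-s)^{-2/3}w(s)e(s)\,ds+z(t),\qquad \sup_t\mathbb E\,z(t)^3\le C\|Q_N\|_{5/4}^{3/2},$$
where $z$ is the positive part of $e$ minus the integral term. For $\Lambda>0$, Young's inequality in time gives
$$\|\exp(-\Lambda t)\,e\|_{L^3_t}\le C\|t^{-2/3}\exp(-\Lambda t)\|_{L^{4/3}_t}\|w\|_{L^4_t}\|\exp(-\Lambda t)\,e\|_{L^3_t}+\|z\|_{L^3_t}.$$
Outside an event of probability $\delta$, we have $\|w\|_{L^4_t}\le C_\delta$ and $\|z\|_{L^3_t}\le C_\delta\|Q_N\|_{5/4}^{1/2}$. The norm $\|e\|_{L^3_t}$ is almost surely finite by (1.3). Taking $\Lambda$ large, depending on $\delta$, absorbs the first term on the right and proves the theorem. $\square$

## References

[B] F. Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov–Poisson–Fokker–Planck system in three dimensions, *J. Funct. Anal.* 111 (1993), 239–258.

[CS] J. A. Carrillo and J. Soler, On the initial value problem for the Vlasov–Poisson–Fokker–Planck system with initial data in $L^p$ spaces, *Math. Methods Appl. Sci.* 18 (1995), 825–839.

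[CP] F. Castella and B. Perthame, Estimations de Strichartz pour les équations de transport cinétique, *C. R. Acad. Sci. Paris* 322 (1996), 535–540.

[CD] G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008), 15–46.

[DL] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[FL] F. Flandoli and D. Luo, A scaling limit for Vlasov equations with electrostatic fluctuations, arXiv:2507.09922.

[HRZ] Z. Hao, M. Röckner and X. Zhang, Second order fractional mean-field SDEs with singular kernels and measure initial data, arXiv:2302.04392.

[HWX] F. Huang, J. Wu and H. Xiong, Sharp nonuniqueness for the three-dimensional Vlasov–Poisson system, arXiv:2612.09784.

[LZ] Z. Li and L. Zhao, Propagation of moments and uniqueness of weak solutions to the Vlasov–Poisson–Fokker–Planck system, arXiv:1503.04425.

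[LP] P.-L. Lions and B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov–Poisson system, *Invent. Math.* 105 (1991), 415–430.

[P] K. Pfaffelmoser, Global classical solutions of the Vlasov–Poisson system in three dimensions for general initial data, *J. Differential Equations* 95 (1992), 281–303.

[Wa] Z. Wang, A critical density estimate for the Vlasov–Poisson system: energy conservation and moment propagation, arXiv:2607.26840.

[Wu] J. Wu, Moment propagation for the Vlasov–Poisson system with gyroscopic forces, velocity diffusion, and specular reflection, arXiv:2610.21745.
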